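\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{thm:main}{Theorem~\ref{main}}
\newtheorem*{thm:berge}{Theorem~\ref{berge}}
\newtheorem*{prop:pretzel}{Proposition~\ref{pretzel}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HFK}{\widehat{HFK}}

\begin{document}

\title{Generalized torsion for $(1,1)$ L-space knots and Berge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-trivial element of a group is a \emph{generalized torsion element} if some non-empty product of its conjugates is trivial. The group of an L-space knot is never bi-orderable, and it is natural to ask whether generalized torsion is responsible for this. We show that it is for every $(1,1)$ L-space knot and every Berge knot, and hence for every knot in $S^3$ which is known to have a lens space surgery. For a $(1,1)$ L-space knot of genus $g$, a product of $2g+1$ conjugates of the commutator of two generators is trivial. The proof needs no computation with particular presentations: knot Floer homology forces the relator to lift to a simple closed curve in a punctured annulus. It follows that every non-trivial Dehn surgery on these knots has generalized torsion, and that hyperbolic knots with generalized torsion have unbounded volume. We also answer a question of Motegi and Teragaito on negatively twisted torus knots.
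\end{abstract}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification.} Primary 57K10, 57M05; Secondary 57K18, 06F15.}
\footnotetext{\textit{Key words and phrases.} generalized torsion, bi-ordering, L-space knot, Berge knot, Dehn surgery.}}

\section{Introduction}

An element $g\ne 1$ of a group $G$ is a \emph{generalized torsion element} if there are $n\ge 1$ conjugates of $g$ whose product is $1$. The group $G$ is \emph{bi-orderable} if it carries a total ordering preserved by both left and right multiplication. In such an ordering all conjugates of $g$ lie on the same side of $1$, so a bi-orderable group contains no generalized torsion element. Motegi and Teragaito \cite{MT1} proposed the converse for $3$--manifolds.

\begin{conjecture}\label{conj}
A $3$--manifold group which is not bi-orderable contains a generalized torsion element.
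\end{conjecture}

Cai and Clay \cite{CC} found a toroidal counterexample. The problem is therefore to determine for which manifolds the conclusion holds. For a knot $K$ with exterior $E(K)$ we write $G(K)=\pi_1(E(K))$, and we say that $K$, or a $3$--manifold, \emph{has generalized torsion} if its group contains a generalized torsion element.

Among hyperbolic knots, the first example was $5_2$, found by Naylor and Rolfsen \cite{NR}, and Teragaito \cite{Te} extended it to the negative twist knots. Motegi and Teragaito \cite{MT2} obtained examples of arbitrarily high genus by twisting the torus knots $T_{2,2q+1}$. They also treated certain twisted torus knots, among them the pretzel knots of type $(-2,3,2s+5)$ with $s\ge0$. Further twisted torus knots appear in \cite{HT}. These results are all obtained from explicit presentations, one family at a time. For once-punctured torus bundles see \cite{Se}, and for Dehn fillings see \cite{IMT,CLS}.

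A natural class on which to test Conjecture~\ref{conj} is that of \emph{L-space knots}, the knots in $S^3$ with a non-trivial surgery yielding a Heegaard Floer L-space. Clay and Rolfsen \cite{CR} proved that the group of a non-trivial L-space knot is not bi-orderable. Their proof uses the roots of the Alexander polynomial and does not produce generalized torsion.

A \emph{$(1,1)$--knot} in $S^3$ or in a lens space is a knot which meets each solid torus of a genus one Heegaard splitting in a single trivial arc. We do not count $S^1\times S^2$ as a lens space. The group of a $(1,1)$--knot is generated by two elements, one of which is a meridian. Our main result derives generalized torsion from a condition on knot Floer homology.

\begin{theorem}\label{main}
Let $K$ be a $(1,1)$--knot in $S^3$ or in a lens space. Suppose that $\HFK(K)$ has dimension at most one in every relative $\mathrm{Spin}^c$ structure. Then $G(K)$ is generated by a meridian $m$ and an element $a$ such that $[m,a]$ is a generalized torsion element in every non-abelian quotient of $G(K)$.

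In particular, every non-trivial $(1,1)$ L-space knot $K\subset S^3$ has generalized torsion. If $K$ has genus $g$, then a product of $2g+1$ conjugates of $[m,a]$ is trivial in $G(K)$.
\end{theorem}

The $(1,1)$ L-space knots include all $1$--bridge braids in $S^3$ \cite{GLV}, and so all the knots obtained by twisting in \cite[Section~3]{MT2}.

The \emph{Berge knots} are the doubly primitive knots of \cite{Be}. Every knot in $S^3$ known to have an integral lens space surgery is a Berge knot, and the Berge conjecture asserts that there are no others. The knots with a non-integral lens space surgery, namely the torus knots, are Berge knots as well. Passing to the dual knot in the lens space, we obtain the following.

\begin{theorem}\label{berge}
Every non-trivial Berge knot has generalized torsion. The group of a hyperbolic Berge knot contains infinitely many conjugacy classes of generalized torsion elements.
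\end{theorem}

Baker \cite{Ba} showed that the volumes of hyperbolic Berge knots are unbounded, so Theorem~\ref{berge} gives:

\begin{corollary}\label{volume}
There are hyperbolic knots of arbitrarily large volume which have generalized torsion.
\end{corollary}

The element which we find survives Dehn filling, with no restriction on the slope.

\begin{corollary}\label{surgery}
Let $K\subset S^3$ be a non-trivial knot which is a $(1,1)$ L-space knot or a Berge knot. Then $r$--surgery on $K$ has generalized torsion for every $r\in\mathbb{Q}$. Thus Conjecture~\ref{conj} holds for $E(K)$ and for all of its Dehn fillings.
\end{corollary}

The key algebraic step in \cite{MT2} applies to a relation in which one generator occurs with only one sign. In the relator of a $(1,1)$ L-space knot both generators may occur with both signs. We replace the sign condition by a topological one. A word in two generators traces a path in the square grid. The sign condition says that this path is monotone in one direction, whereas we only require that it does not cross itself.

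Finally, the last remark of \cite{MT2} asks whether the twisted torus knots $K(5,3;2,s)$ have bi-orderable groups when $s<0$. They do not.

\begin{proposition}\label{pretzel}
There is no integer $s$ for which the group of $K(5,3;2,s)$, the pretzel knot of type $(-2,3,2s+5)$, is bi-orderable.
\end{proposition}

We do not settle Conjecture~\ref{conj} for all L-space knots, or even for all of those with tunnel number one; see Remark~\ref{limit}.

\section{Relators with simple lifts}

We write $[x,y]=x^{-1}y^{-1}xy$ and $x^g=g^{-1}xg$. Put
\[
\Pi=\R^2-\left(\Z+\tfrac12\right)^2,\qquad T_0=\Pi/\Z^2 .
\]
We call the deleted points \emph{punctures}. The group $F=\pi_1(T_0,0)$ is free on $m$ and $a$, represented by the unit segments from the origin to $(1,0)$ and to $(0,1)$. A word in $m$ and $a$ lifts to a path in the square grid, in which the letters $m^{\pm1}$ are horizontal edges and the letters $a^{\pm1}$ are vertical edges. Such paths are familiar from Brown's algorithm; see \cite{DT}. A small counterclockwise loop around any puncture projects to the conjugacy class of $mam^{-1}a^{-1}$, which is that of $[m,a]$.

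Let $w\in F$, and suppose that its vector of exponent sums $v\in\Z^2$ is non-zero. Then $A_v=\R^2/\Z v$ is an open annulus. Every loop in $T_0$ in the conjugacy class of $w$ lifts to a closed curve in $A_v$ which avoids the punctures and is homotopic in $A_v$ to the core. We say that $w$ \emph{has a simple lift} if the loop can be chosen so that this curve is embedded.

The next proposition uses the standard correspondence between products of conjugates and maps of planar surfaces.

\begin{proposition}\label{jordan}
Suppose that $w$ has a simple lift $\gamma$. Let $\gamma'$ be a translate of $\gamma$ by an element of $\Z^2$ which is disjoint from $\gamma$, and let $n$ be the number of punctures between $\gamma$ and $\gamma'$. Then a product of $n$ conjugates of $[m,a]$ is trivial in $F/\langle\!\langle w\rangle\!\rangle$.

The translate can be chosen so that $n\ge1$. Hence $[m,a]$ is a generalized torsion element in every non-abelian quotient of $F/\langle\!\langle w\rangle\!\rangle$.
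\end{proposition}

\begin{proof}
The curves $\gamma$ and $\gamma'$ are disjoint essential simple closed curves in $A_v$, so they cobound a compact annulus. Remove from it small open disks around the $n$ punctures which it contains. The result is a compact planar surface $P$ which maps to $T_0$. Orient $P$ as a subset of $A_v$. Two of its boundary components then represent the conjugacy classes of $w$ and $w^{-1}$. Each of the other $n$ components runs clockwise around a puncture, and so represents the conjugacy class of $[m,a]^{-1}$.

In $\pi_1(P)$, a product of suitable conjugates of the oriented boundary components, each taken once, is trivial. Map this relation to $F$, set $w=1$ and take inverses. This proves the first assertion.

Choose $h\in\Z^2$ linearly independent of $v$. Since $\gamma$ is compact, the translate $\gamma+jh$ is disjoint from $\gamma$ for large $j$, and the annulus between them contains a puncture. Thus we can arrange that $n\ge 1$. Finally, $m$ and $a$ generate every quotient of $F$, so $[m,a]$ is non-trivial in every non-abelian quotient.
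\end{proof}

We now give a combinatorial condition for a simple lift. Write a cyclic word as
\begin{equation}\label{word}
w=a^{\varepsilon_1}m^{e_1}a^{\varepsilon_2}m^{e_2}\cdots a^{\varepsilon_r}m^{e_r},
\qquad \varepsilon_i=\pm1,
\end{equation}
where the indices are taken modulo $r$. We call $w$ \emph{slanted} if for every $i$,
\[
e_i\in\{0,\varepsilon_i\}\ \text{ when }\varepsilon_i=\varepsilon_{i+1},
\qquad
e_i=\pm1\ \text{ when }\varepsilon_i\ne\varepsilon_{i+1}.
\]
Consider the grid path of $w$ starting at the origin. Let $p_i\in\Z^2/\Z v$ be the class of the lower endpoint of the vertical edge which corresponds to the letter $a^{\varepsilon_i}$. We call $p_1,\dots,p_r$ the \emph{positions} of $w$.

\begin{lemma}\label{slanted}
Let $w$ be a slanted word with $v\ne0$ whose positions are pairwise distinct. Then $w$ has a simple lift $\gamma$. Moreover, $\gamma$ can be chosen so that it is disjoint from $\gamma+h$ for every $h\in\Z^2$ whose class in $\Z^2/\Z v$ is not of the form $p_i-p_j$.
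\end{lemma}

\begin{proof}
Call the points $(x,y+\frac12)$ with $x,y\in\Z$ \emph{gates}. They are the midpoints of the vertical edges. Let $L$ be the bi-infinite grid path of $\cdots www\cdots$. It is invariant under translation by $v$. Since the positions are distinct and $v\ne0$, it passes through each gate at most once.

The gates cut $L$ into subpaths. Each subpath lies in a horizontal strip
\[
S_y=\R\times[y-\tfrac12,\,y+\tfrac12],\qquad y\in\Z,
\]
and meets $\partial S_y$ only in its endpoints. The interior of $S_y$ contains no punctures. So, up to homotopy in $\Pi$, we may replace each subpath by any properly embedded arc in $S_y$ with the same endpoints. We choose these arcs as follows.

\begin{enumerate}
\item If $\varepsilon_i=\varepsilon_{i+1}$, then the subpath joins $(x,y-\frac12)$ to $(x+\delta,y+\frac12)$ for some $x\in\Z$ and $\delta\in\{0,1\}$. This holds whether the subpath is traversed upwards or downwards, because $w$ is slanted. Use the straight segment.
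\item If $\varepsilon_i\ne\varepsilon_{i+1}$, then the subpath joins two adjacent gates on the same component of $\partial S_y$. Use the two equal sides of the isosceles triangle in $S_y$ of height $\frac14$ whose base joins these gates.
\end{enumerate}

Any two such arcs in $S_y$ with no common endpoint are disjoint, as we now check.

Suppose that both are of type (1), with lower endpoints at $x<x'$. Their upper endpoints satisfy $x+\delta\le x+1\le x'+\delta'$. These endpoints are distinct, so $x+\delta<x'+\delta'$, and the segments do not meet.

Suppose that both are of type (2). If their bases lie on different components of $\partial S_y$, then the triangles are disjoint because they have height $\frac14$. If the bases lie on the same component, then they are disjoint unit intervals, and again the triangles are disjoint.

Suppose that one arc is of type (2) with base $[x,x+1]$ on a component $\ell$ of $\partial S_y$, and the other is of type (1). The second arc has its endpoint on $\ell$ at an integer outside $[x,x+1]$. While it stays within distance $\frac14$ of $\ell$, its first coordinate changes by at most $\frac14$. Hence it misses the triangle.

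Each passage of $L$ through a gate contributes one arc endpoint to each of the two strips adjacent to that gate. So distinct arcs in the same strip have no common endpoint, and the modified path is an embedded line. The construction commutes with translations by $\Z^2$. Therefore this line descends to a simple closed curve $\gamma\subset A_v$.

If the class of $h$ is not of the form $p_i-p_j$, then $L$ and $L+h$ have no gate in common. The same three cases then show that the modified paths are disjoint.
\end{proof}

\section{Generalized torsion for $(1,1)$--knots}

In this section we prove:

\begin{thm:main}
Let $K$ be a $(1,1)$--knot in $S^3$ or in a lens space. Suppose that $\HFK(K)$ has dimension at most one in every relative $\mathrm{Spin}^c$ structure. Then $G(K)$ is generated by a meridian $m$ and an element $a$ such that $[m,a]$ is a generalized torsion element in every non-abelian quotient of $G(K)$.

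In particular, every non-trivial $(1,1)$ L-space knot $K\subset S^3$ has generalized torsion. If $K$ has genus $g$, then a product of $2g+1$ conjugates of $[m,a]$ is trivial in $G(K)$.
\end{thm:main}

\begin{proof}
Let $Y=V_\alpha\cup_T V_\beta$ be a genus one Heegaard splitting of the ambient manifold for which $t_\alpha=K\cap V_\alpha$ and $t_\beta=K\cap V_\beta$ are trivial arcs. Write $K\cap T=\{z_1,z_2\}$. Choose meridian disks $D_\alpha\subset V_\alpha$ and $D_\beta\subset V_\beta$ disjoint from $K$, with boundaries $\alpha$ and $\beta$. After an isotopy in $T-\{z_1,z_2\}$, we may assume that the diagram $(T,\alpha,\beta,z_1,z_2)$ is \emph{reduced}, that is, every bigon component of $T-(\alpha\cup\beta)$ contains $z_1$ or $z_2$.

Let $t$ be any embedded arc from $z_1$ to $z_2$ in $T-\beta$. Then $t\cup t_\beta$ bounds a disk $\Delta\subset V_\beta$ disjoint from $D_\beta$. The exterior $H$ of $t_\beta$ in $V_\beta$ is a handlebody of genus two, and $D_\beta$ and $\Delta\cap H$ form a complete system of meridian disks for it. Let $a$ and $m$ be the generators of $\pi_1(H)$ dual to these two disks. Then $m$ is a meridian of $K$. The exterior $E(K)$ is obtained from $H$ by attaching a $2$--handle along $\alpha$ and then a collar. Hence
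\begin{equation}\label{presentation}
G(K)=\langle m,a\mid w\rangle,
\end{equation}
where $w$ is read along $\alpha$ by recording $a^{\pm1}$ at each point of $\alpha\cap\beta$ and $m^{\pm1}$ at each point of $\alpha\cap t$, according to the sign of the crossing. The exponent sum of $a$ is $\pm|H_1(Y)|$, so the vector $v$ of exponent sums is non-zero. Also $H_1(E(K))=\Z^2/\Z v$.

\begin{claim}\label{claim:slanted}
For a suitable choice of $t$ and of its co-orientation, the word $w$ is slanted.
\end{claim}

\begin{proof}
Cut $T$ along $\beta$ to obtain an annulus $B$. Name its boundary components the top and the bottom, so that a positive crossing of $\beta$ leaves $B$ through the top and re-enters it through the bottom. The curve $\alpha$ is cut into properly embedded arcs. We call an arc \emph{spanning} if it joins the top to the bottom, and \emph{returning} otherwise. There is at least one spanning arc, since the algebraic intersection number of $\alpha$ and $\beta$ is non-zero. The top and the bottom carry the same number of endpoints, so they carry the same number of returning arcs.

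Each returning arc cuts off a disk from $B$. This disk contains a bigon component of $T-(\alpha\cup\beta)$, and hence contains $z_1$ or $z_2$. A disk cut off at the top is disjoint from a disk cut off at the bottom. So if there are any returning arcs, then one of the points $z_1,z_2$ lies in all the disks at the top, and the other lies in all the disks at the bottom. In particular, every returning arc separates $z_1$ from $z_2$.

Cut $B$ along one spanning arc to obtain a rectangle. Every other arc of $\alpha$ separates this rectangle. Choose $t$ in the rectangle so that it meets once each arc which separates $z_1$ from $z_2$, and misses the remaining arcs. Then $t$ meets every returning arc exactly once.

Orient the spanning arcs from the bottom to the top. Those which meet $t$ are disjoint arcs in the rectangle, each separating $z_1$ from $z_2$, so they all have $z_1$ on the same side. Therefore they all cross $t$ in the same direction. Co-orient $t$ so that this direction is positive.

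Now write $w$ in the form \eqref{word}. The syllable $m^{e_i}$ is read along the arc of $\alpha$ between the crossings $a^{\varepsilon_i}$ and $a^{\varepsilon_{i+1}}$.
\begin{itemize}
\item If $\varepsilon_i=\varepsilon_{i+1}=1$, this is a spanning arc traversed upwards, so $e_i\in\{0,1\}$.
\item If $\varepsilon_i=\varepsilon_{i+1}=-1$, this is a spanning arc traversed downwards, so $e_i\in\{0,-1\}$.
\item If $\varepsilon_i\ne\varepsilon_{i+1}$, this is a returning arc, so $e_i=\pm1$.
\end{itemize}
Thus $w$ is slanted.
\end{proof}

Let $x_i\in\alpha\cap\beta$ be the point which corresponds to the letter $a^{\varepsilon_i}$. We use the following standard facts about $(1,1)$--knots; see \cite{GMM,GLV}, and see \cite{OS2} for relative $\mathrm{Spin}^c$ structures. The complex which computes $\HFK(K)$ has basis $x_1,\dots,x_r$, and its differential vanishes when the diagram is reduced. The relative $\mathrm{Spin}^c$ structures form an affine space over $H_1(E(K))$. Those of $x_i$ and $x_j$ differ, up to an overall sign convention, by the class $\epsilon(x_i,x_j)$ of a loop which runs from $x_i$ to $x_j$ along $\alpha$ and returns along $\beta$.

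\begin{claim}\label{claim:positions}
We have $\epsilon(x_i,x_j)=p_j-p_i$ in $H_1(E(K))=\Z^2/\Z v$. Consequently the positions of $w$ are pairwise distinct.
\end{claim}

\begin{proof}
The maximal abelian cover of $H$ is a regular neighborhood of the square grid, and the lifts of $D_\beta$ are dual to the vertical edges. Lift the subarc of $\alpha$ from $x_i$ to $x_j$. It follows the grid path of $w$ from the disk dual to the $i$th vertical edge to the disk dual to the $j$th vertical edge. The returning path lies in $\beta=\partial D_\beta$, so its lift stays in the second disk. The covering translation associated with the loop therefore carries the first disk to the second. Modulo $v$, this translation is $p_j-p_i$.

Since the differential vanishes, the dimension of $\HFK(K)$ in a relative $\mathrm{Spin}^c$ structure is the number of points $x_i$ which belong to that structure. By hypothesis this number is at most one. So $p_i\ne p_j$ whenever $i\ne j$.
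\end{proof}

By Claims~\ref{claim:slanted} and \ref{claim:positions} and Lemma~\ref{slanted}, the word $w$ has a simple lift $\gamma$. Proposition~\ref{jordan} now proves the first assertion of the theorem.

Suppose next that $K$ is a non-trivial $(1,1)$ L-space knot in $S^3$, of genus $g$. Relative $\mathrm{Spin}^c$ structures then correspond to Alexander gradings. By \cite[Theorem~1.2]{OS1}, applied to $K$ or to its mirror image, $\HFK(K)$ has dimension at most one in each Alexander grading. The group $G(K)$ is non-abelian because $K$ is non-trivial. So $[m,a]$ is a generalized torsion element of $G(K)$.

It remains to count the conjugates. Identify $\Z^2/\Z v$ with $\Z$. The Alexander gradings of $\HFK(K)$ lie in $[-g,g]$, so Claim~\ref{claim:positions} gives $|p_i-p_j|\le 2g$ for all $i,j$. Choose $h\in\Z^2$ whose class is $2g+1$. By Lemma~\ref{slanted}, the curves $\gamma$ and $\gamma+h$ are disjoint.

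The punctures of $A_v$ are permuted simply transitively by $\Z^2/\Z v$, so we may label them by the integers. Let $Z\subset\Z$ be the set of punctures lying on the side of $\gamma$ which contains all sufficiently large labels. Then $Z$ differs from the set of non-negative integers by a finite set. The corresponding set for $\gamma+h$ is $Z+(2g+1)$. The two sets are nested, since the curves are disjoint, and so their difference has exactly $2g+1$ elements. These are the punctures between the two curves. Proposition~\ref{jordan} with $n=2g+1$ completes the proof.
\end{proof}

\begin{remark}\label{limit}
\textup{Proposition~\ref{jordan} applies to any two-generator group, in particular to the group of any knot of tunnel number one. The $(1,1)$ hypothesis is used twice: to show that the relator is slanted, and to identify its vertical edges with a basis of knot Floer homology. We have no substitute for either step in general. Does the relator of every L-space knot of tunnel number one have a simple lift? For groups which need three or more generators, our argument gives no information.}
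\end{remark}

\section{Berge knots and Dehn surgery}

A $(1,1)$--knot in a lens space is \emph{simple} if it has a diagram in which all points of $\alpha\cap\beta$ have the same sign. We use the following theorem of Berge \cite{Be}; see also \cite{Ra}. If $K\subset S^3$ is doubly primitive, then the surgery on $K$ along the surface slope yields a lens space, and the core of the attached solid torus is a simple knot.

\begin{thm:berge}
Every non-trivial Berge knot has generalized torsion. The group of a hyperbolic Berge knot contains infinitely many conjugacy classes of generalized torsion elements.
\end{thm:berge}

\begin{proof}
Let $K$ be a non-trivial Berge knot, and let $K'$ be the dual simple knot. Then $E(K)=E(K')$. Form the presentation \eqref{presentation} from a diagram of $K'$ in which all points of $\alpha\cap\beta$ are positive. It reads
\[
G(K)=\langle m,a\mid w\rangle,\qquad w=am^{e_1}am^{e_2}\cdots am^{e_r},\quad r\ge1,
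\]
where $m$ is a meridian of $K'$ and hence a non-trivial peripheral element of $G(K)$.

The positions of $w$ are distinct, because their second coordinates are $0,1,\dots,r-1$ modulo $r$, and the second coordinate of $v$ is $r$. So Theorem~\ref{main} applies to $K'$. In this case the path is monotone, and the commutator calculus of \cite[Section~2]{MT2} gives more.

Fix $k\ge1$. Repeated use of the identity $[x,yz]=[x,z][x,y]^z$ expresses $[m^k,w]$ as a product of $r$ conjugates of $[m^k,a]$, since $m^k$ commutes with each $m^{e_i}$. As $w=1$, this product is trivial in $G(K)$. Hence $[m^k,a]$ is a generalized torsion element in every quotient of $G(K)$ in which it is non-trivial. For $k=1$ this includes every non-abelian quotient, and in particular $G(K)$ itself.

Now suppose that $K$ is hyperbolic, and embed $G(K)$ in $\mathrm{PSL}_2(\mathbb{C})$ by its holonomy. The element $m$ is parabolic, so after conjugation we may write
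\[
m=\pm\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
a=\pm\begin{pmatrix}*&*\\c&*\end{pmatrix}.
\]
Here $c\ne0$. Otherwise both generators would fix $\infty$ and $G(K)$ would be solvable. A direct calculation gives
\[
\operatorname{tr}[m^k,a]=2+k^2c^2 .
\]
The absolute value of this trace tends to infinity with $k$. Therefore the elements $[m^k,a]$ represent infinitely many non-trivial conjugacy classes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{volume}]
By \cite{Ba}, there are hyperbolic Berge knots of arbitrarily large volume. Each of them has generalized torsion by Theorem~\ref{berge}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{surgery}]
Let $M$ be the result of $p/q$--surgery on $K$, where $q\ne0$. Then $\pi_1(M)$ is a quotient of $G(K)$. If it is non-abelian, then the image of $[m,a]$ is a generalized torsion element, by Theorem~\ref{main} or by the proof of Theorem~\ref{berge}.

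If it is abelian, then $\pi_1(M)\cong\Z/p\Z$. The case $|p|=1$ is excluded by Property~P \cite{KM}. The case $p=0$ is excluded because $0$--surgery on a non-trivial knot is irreducible \cite{Ga2}, and a closed orientable irreducible $3$--manifold cannot have infinite cyclic fundamental group. So $|p|\ge2$, and $\pi_1(M)$ has torsion.

The only remaining filling is $S^3$, whose group is trivial and is regarded as bi-orderable.
\end{proof}

\section{Negatively twisted torus knots}

The twisted torus knot $K(5,3;2,s)$ is the pretzel knot of type $(-2,3,2s+5)$. It has generalized torsion for $s\ge0$ by \cite{MT2}. We now deal with the remaining values of $s$.

\begin{prop:pretzel}
There is no integer $s$ for which the group of $K(5,3;2,s)$, the pretzel knot of type $(-2,3,2s+5)$, is bi-orderable.
\end{prop:pretzel}

\begin{proof}
For $s=-1$, $-2$ and $-3$ the knot is, up to mirror image, $T_{3,4}$, $T_{2,5}$ and $5_2$ respectively. These have generalized torsion \cite{NR}. So assume that $s\le-4$. The knot is then fibered, by Gabai's classification of fibered pretzel links \cite{Ga1}. By \cite{CR}, a non-trivial fibered knot with bi-orderable group has a positive real root of its Alexander polynomial. It is therefore enough to show that there is no such root.

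Let $\Delta_s(t)$ be the symmetrized Alexander polynomial of $K(5,3;2,s)$. For $s\ge0$, the formula of \cite{Hi} can be written as
\begin{equation}\label{alex}
(1+t)\,t^{s+4}\Delta_s(t)=(1-t^2+t^3)+t^{2s+6}(1-t+t^3).
\end{equation}
The two strands being twisted are coherently oriented. So the skein relation gives
\[
\Delta_{s+1}(t)+\Delta_{s-1}(t)=(t+t^{-1})\Delta_s(t)
\]
for every $s\in\Z$. The expression for $\Delta_s$ given by \eqref{alex} is a linear combination of $t^s$ and $t^{-s}$ with coefficients independent of $s$, so it satisfies the same recursion. Hence \eqref{alex} holds for all integers $s$.

For $t>0$ we have $1+t^3>t^2$ and $1+t^3>t$, as one sees by treating $t\le1$ and $t\ge1$ separately. Thus the right-hand side of \eqref{alex} is positive, and $\Delta_s$ has no positive real root.
\end{proof}

\begin{remark}
\textup{For $s\le-4$ this argument does not produce a generalized torsion element, and we do not know whether one exists. These knots are not L-space knots, so the second part of Theorem~\ref{main} does not apply to them.}
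\end{remark}

\end{document}
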